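\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\NC}{\operatorname{NC}_{(S,M)}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}

\title{Noncrossing partitions of a surface, one curve at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Reading's theorem that the noncrossing partitions of a marked surface form a complete graded lattice, in which the rank of a partition is the number of marked points minus its Euler characteristic.
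The grading and the lattice property both come from one operation on subsurfaces: adjoin a curve that forms no bigon with the frontier, then fill in the trivial pieces of the complement.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
In this paper, we simplify the proof of the main theorem of Reading~\cite{Reading}, which extends the noncrossing partition lattice of Kreweras~\cite{Kreweras} from the disk to any compact oriented surface $S$ with a finite set $M$ of marked boundary points.
A noncrossing partition covers $M$ by disjoint points, curves and subsurfaces, subject to some nontriviality conditions.
Partitions are taken up to isotopy and ordered by containment.
The theorem says that they form a complete lattice (Theorem~\ref{lattice}), graded by $|M|+b_1-b_0$ (Theorem~\ref{graded}).
We prove both statements for all of Reading's marked surfaces, including those with unmarked boundary components.

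We first replace each partition by a regular neighborhood.
This removes the degenerate blocks and turns all of the nontriviality conditions into a single Euler characteristic inequality (Proposition~\ref{dictionary}).
Given such a neighborhood $X$ and a curve $\alpha$ that forms no bigon with its frontier, we thicken $X\cup\alpha$ and fill in the trivial pieces of the complement.
The result is the least element above $X$ that contains $\alpha$ up to isotopy (Lemma~\ref{least}).
If $X<Y$, then some curve in $Y$ raises the rank by exactly one (Lemma~\ref{step}).
Both theorems follow formally from these two facts.

The only earlier proof we know for general surfaces is the one in~\cite{Reading}, which grew out of work with Brestensky on the annulus~\cite{annulus}.
It characterizes the order by sets of curves, determines the cover relations by a case analysis, and then builds meets explicitly, using concatenations and resolutions of arcs, the size of a triangulation, leftmost curves, and embedded intersections of blocks.
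None of these steps is needed here.
We do keep Reading's idea of augmenting a partition along a curve.
He uses curves that leave the partition only once, and our Lemma~\ref{least} extends \cite[Lemma~2.23]{Reading} to arbitrary curves.
This extension is what makes a construction of meets unnecessary.
We do not treat the separate theory of symmetric surfaces with double points in \cite[Section~3]{Reading}, where the lattice property fails.

Our other source is the study of essential subsurfaces.
Behrstock, Kleiner, Minsky and Mosher \cite[Lemma~2.1]{BKMM} show that the essential subsurfaces of a punctured surface form a lattice, by filling in neighborhoods of growing unions of closed geodesics until the result stabilizes.
We follow the same pattern, with curves between marked points and with bigons in place of geodesics.
Related constructions appear in \cite[Section~4]{BCSZ} and \cite[Section~3.1]{Pardon}.
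We use no results from any of these papers.
The proof relies only on textbook surface topology, chiefly the uniqueness of regular neighborhoods and the bigon criterion.

\subsection*{Organization of this paper}
Section~\ref{region sec} gives the definitions, states the two theorems, and passes from partitions to subsurfaces.
Section~\ref{curve sec} proves the theorems.
Section~\ref{ex sec} illustrates the argument in the disk and the annulus.

\section{Noncrossing partitions as subsurfaces}\label{region sec}
In this section, we recall the objects of~\cite{Reading} and thicken them.
As usual, subsets of surfaces are piecewise linear.
We write $\Int$ and $\fr$ for interior and frontier relative to the ambient surface $S$, so $\Int X$ may contain points of $\partial S$.

\begin{definition}[\emph{Marked surface}]
A \newword{marked surface} $(S,M)$ is a compact connected oriented surface $S$ with a finite nonempty set $M\subset\partial S$.
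We exclude the case where $S$ is a \newword{small disk}, meaning a disk with at most two marked points.
A boundary component without marked points is \newword{empty}.
The marked points cut the other boundary components into \newword{boundary segments}.
\end{definition}

Reading also admits a single marked point, and a path with both ends marked, as degenerate surfaces.
Their noncrossing partitions form chains with one and two elements, and both theorems below are evident for them.

\begin{definition}[\emph{Curve, circle, isotopy}]
A \newword{curve} is a path that has its ends in $M$, otherwise avoids $\partial S$, and is embedded except that its ends may coincide.
A \newword{circle} is a simple closed loop in $S\setminus\partial S$.
An \newword{isotopy} is an ambient isotopy of $S$ fixing $M$ pointwise.
\end{definition}

\begin{definition}[\emph{Noncrossing partition}]\label{nc def}
A \newword{block} is one of the following:
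\begin{itemize}
\item a marked point;
\item a curve or boundary segment with distinct ends;
\item a compact connected subsurface that meets $M$, is not a small disk, and is bounded by curves, circles, boundary segments and empty boundary components.
\end{itemize}
A \newword{prepartition} $\P$ is a set of disjoint blocks covering $M$, which we identify with its union.
The curves and circles \emph{of $\P$} are those that are blocks or lie in boundaries of blocks.
We call $\P$ a \newword{noncrossing partition} if:
\begin{enumerate}
\item[(N1)] no circle of $\P$ bounds a disk;
\item[(N2)] no circle of $\P$ cobounds an annulus with another circle of $\P$ or with an empty boundary component;
\item[(N3)] no curve of $\P$ bounds a monogon or cobounds a digon with a boundary segment. (The corners of the digon may coincide.)
\end{enumerate}
Let $\NC$ be the set of isotopy classes of noncrossing partitions, with $\P\le\Q$ when some representative of $\Q$ contains $\P$.
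\end{definition}

\begin{remark}
These are \cite[Definitions~2.5--2.10]{Reading}, regrouped.
In Reading's terms, (N3) says that the curves are arcs.
Conditions (N1) and (N2) say that the circles are pairwise nonisotopic rings, because disjoint isotopic circles that bound no disk cobound an annulus \cite[Lemma~2.4]{Epstein}.

The equivalence relations also agree.
Reading uses homeomorphisms homotopic to the identity rel $\partial S$, and these are isotopic to the identity rel $\partial S$ \cite[Section~6]{Epstein}.
Conversely, let $h_t$ be an isotopy in our sense.
Each component of $\partial S\setminus M$ lies in $\P$ or misses $\P$, so $h_t|_{\partial S}$ extends across thin collars to an isotopy $g_t$ preserving $\P$.
Then $h_tg_t^{-1}$ fixes $\partial S$ pointwise and takes $\P$ to $h_t(\P)$.
\end{remark}

The results to be proved are \cite[Theorems~2.11 and~2.12]{Reading}.

\begin{theorem}\label{lattice}
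The poset $\NC$ is a complete lattice: every subset has a meet and a join.
\end{theorem}

\begin{theorem}\label{graded}
The relation $\le$ makes $\NC$ a graded poset, in which $\P$ has rank
\[|M|-\chi(\P)=|M|+b_1(\P)-b_0(\P).\]
\end{theorem}

We will prove them in the following model.

\begin{definition}[\emph{Region}]
A \newword{region} is a compact, possibly disconnected subsurface $X\subseteq S$, whose frontier consists of disjoint circles and properly embedded arcs, such that:
\begin{enumerate}
\item[(R1)] $M\subset\Int X$, and every component of $X$ contains a marked point;
\item[(R2)] every component of $X\cap\partial S$ that is an interval contains a marked point.
\end{enumerate}
Write $X\le Y$ if some region isotopic to $Y$ contains $X$.
By pushing its frontier slightly outward, we can make that region contain $X$ in its interior.
\end{definition}

\begin{definition}[\emph{Gap, full region}]\label{gap def}
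A \newword{gap} of a region $X$ is the closure $W$ of a component of $S\setminus X$.
Adding $W$ to $X$ changes the Euler characteristic by
\[e(W)=\chi(W)-\chi(\fr W),\]
where $\chi(\fr W)$ is the number of arcs in $\fr W$.
The gap is \newword{trivial} if $e(W)\ge0$.
Thus there are three kinds of trivial gap:
\begin{itemize}
\item a disk whose frontier is its whole boundary ($e=1$);
\item an annulus between a frontier circle and either another frontier circle or an empty boundary component ($e=0$);
\item a \newword{half-disk}, bounded by one frontier arc and one interval of $\partial S$ ($e=0$).
\end{itemize}
A region is \newword{full} if it has no trivial gap.
\end{definition}

We write $N(K)$ for a regular neighborhood of $K$ in $S$.
It deformation retracts to $K$ and is unique up to an isotopy fixing $K$ \cite[Chapter~3]{RS}.

\begin{proposition}\label{dictionary}
The map $\P\mapsto N(\P)$ is a bijection from $\NC$ to the set of isotopy classes of full regions.
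It preserves $\chi$, and $\P\le\Q$ if and only if $N(\P)\le N(\Q)$.
\end{proposition}

\begin{proof}
If $\P$ is a prepartition, then $N(\P)$ is a region with the same Euler characteristic.
We invert this thickening by \emph{trimming} each component of a region.
A small disk is replaced by its only marked point, or by the boundary segment that it contains, or, failing these, by a curve in it joining its two marked points.
In any other component, we extend each frontier arc at both ends, along $\partial S$ within the component, to the nearest marked points; these exist by (R2).
We then remove a thin collar along each frontier circle and each extended arc, tapering to the marked points.

Every prepartition is a trimming of its neighborhood, and every region is a regular neighborhood of its trimmings.
Any two trimmings of a region are isotopic, since collars are unique up to isotopy, as are curves in a disk with given ends.
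So $N$ is a bijection from prepartitions to regions, up to isotopy.

We will use the following observation twice.
\begin{equation}\label{small}
\text{Under (N1), no two-dimensional block lies in a small disk.}
\end{equation}
Indeed, such a block is not itself a disk, so it has an inner boundary component, and this is a circle bounding a disk.
The same holds in a digon with identified corners, because a surface cannot be pinched at a point.

\emph{The region $N(\P)$ is full if and only if $\P$ is noncrossing.}
The frontier circles of $N(\P)$ are parallel copies of the circles of $\P$.
Each frontier arc either follows a curve of $\P$ or cuts off a block that is a point or a boundary segment.
An arc of the second kind cannot bound a half-disk gap, as $S$ is not a small disk.
So the three kinds of trivial gap violate (N1), (N2) and (N3), respectively.

Conversely, take the first of the three conditions that fails, and let $A$ be the offending disk, annulus, monogon or digon.
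A block meeting $\Int A$ lies in $A$, since it cannot cross a curve or circle of $\P$.
For (N1) and (N2) this is impossible, because $A$ has no marked point.
For (N3), the block would contain a corner of $A$, and hence the offending curve as well as a point of $\Int A$.
It would then be two-dimensional, contrary to~\eqref{small}.
Thus $\Int A$ misses $\P$, and $A$ shrinks to a trivial gap of $N(\P)$.

\emph{The orders agree.}
If $\P\subseteq\Q$, we can choose $N(\P)\subseteq N(\Q)$.
Conversely, suppose $N(\P)\le N(\Q)$, so that after an isotopy $\P\subset\Int N(\Q)$.
It suffices to find a trimming of $N(\Q)$ that contains $\P$.
The extended frontier arcs meet $\P$ only at marked points, so removing sufficiently thin collars loses nothing of $\P$.
By~\eqref{small}, a component that is a small disk meets $\P$ in marked points, a boundary segment, or a curve.
In the last case it contains no boundary segment, by (N3), and we trim it to that curve.
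\end{proof}

\section{Augmentation along a curve}\label{curve sec}
In this section, we prove three lemmas about full regions and then deduce Theorem~\ref{graded} and Theorem~\ref{lattice}, in that order.

\begin{definition}[\emph{Filling}]
The \newword{filling} $\widehat X$ of a region $X$ is the union of $X$ with its trivial gaps.
It is a region whose gaps are the nontrivial gaps of $X$, so it is full.
\end{definition}

\begin{lemma}\label{fill}
If $X$ is a region, $Y$ is a full region and $X\subseteq\Int Y$, then $\widehat X\subseteq Y$.
\end{lemma}

\begin{proof}
Each gap $V$ of $Y$ lies in a gap $W$ of $X$, and we must show that $W$ is nontrivial.
Let $C$ be a component of the closure of $W\setminus V$.
It meets $V$, since $W$ is connected.
It also meets $X$, since otherwise it would contain a component of $Y$ without marked points.
So $C\cap X$ is a nonempty proper $1$-submanifold of $\partial C$.
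If $C$ is a disk, then $\chi(C)=1\le\chi(C\cap X)$, and if not, then $\chi(C)\le0\le\chi(C\cap X)$.
Therefore
\[e(W)=e(V)+\sum_C\bigl(\chi(C)-\chi(C\cap X)\bigr)\le e(V)<0.\qedhere\]
\end{proof}

\begin{definition}[\emph{Bigon, taut curve}]
Let $X$ be a full region and $\alpha$ a curve transverse to $\fr X$.
A \newword{bigon} is a disk bounded by a subarc of $\alpha$ and a subarc of $\fr X$.
If there is no bigon, then $\alpha$ is \newword{taut} for $X$.
\end{definition}

No frontier circle of a full region $X$ bounds a disk: such a disk contains no marked point, hence no component of $X$, and so would be a trivial gap.
Any piece of $\alpha$ or $\fr X$ inside a bigon therefore cuts off a smaller bigon.
Thus a bigon minimal under inclusion is \newword{empty}, meaning that it meets $\alpha\cup\fr X$ only in its boundary.
An isotopy supported near an empty bigon pushes either side across the other and removes two crossings.
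In particular, every curve is isotopic to one that is taut for $X$.

We use the standard \emph{bigon criterion} \cite[Proposition~1.7 and Section~1.2.7]{FM} in the following form.
Let $\gamma$ be a properly embedded arc missing $M$, or a circle that bounds no disk.
If a curve $\alpha$ crosses $\gamma$ transversely but is homotopic rel its ends to a path missing $\gamma$, then a subarc of $\alpha$ and a subarc of $\gamma$ bound a disk.
(When the ends of $\alpha$ coincide, first move them slightly apart along $\partial S$.)

\begin{definition}[\emph{Augmentation}]
If $\alpha$ is taut for the full region $X$, the \newword{augmentation} $X+\alpha$ is the filling of $N(X\cup\alpha)$.
A region $Z$ \newword{carries} $\alpha$ if some region isotopic to $Z$ contains $\alpha$.
In that case every region $Z'\ge Z$ carries $\alpha$ too.
\end{definition}

\begin{lemma}\label{least}
Let $X$ and $Z$ be full regions and let $\alpha$ be taut for $X$.
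Then $X+\alpha\le Z$ if and only if $X\le Z$ and $Z$ carries $\alpha$.
\end{lemma}

\begin{proof}
The conditions are necessary because $X+\alpha$ contains $X$ and $\alpha$.
Suppose they hold.
Isotope $Z$ so that $X\subseteq\Int Z$ and $\fr Z$ is transverse to $\alpha$, with as few crossings as possible subject to these requirements.

Suppose there is a crossing.
Since $Z$ carries $\alpha$, the curve $\alpha$ is homotopic rel its ends into $\Int Z$.
The bigon criterion gives a bigon between $\alpha$ and $\fr Z$, and hence an empty one, $D$.
Now $\fr X$ misses $\fr Z$, so it can enter or leave $D$ only through $\alpha$.
Doing so would create a bigon between $\alpha$ and $\fr X$, and no circle of $\fr X$ lies in a disk.
Hence $D$ misses $\fr X$.
Its side on $\fr Z$ lies outside $X$, so $D$ misses $X$.
Pushing $\fr Z$ across $D$ therefore removes two crossings while keeping $X\subseteq\Int Z$, a contradiction.

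So $\alpha$ misses $\fr Z$.
Its ends lie in $Z$, and therefore $X\cup\alpha\subseteq\Int Z$.
Choose $N(X\cup\alpha)$ inside $\Int Z$ and apply Lemma~\ref{fill}.
\end{proof}

\begin{lemma}\label{step}
Let $X\le Y$ be nonisotopic full regions.
Then $Y$ carries a curve $\alpha$, taut for $X$, with $\chi(X+\alpha)=\chi(X)-1$.
\end{lemma}

\begin{proof}
We may assume that $X\subseteq\Int Y$.
For each component $C$ of $Y\setminus\Int X$, put $B=C\cap X$, which is nonempty by (R1).
We claim that some $C$ contains a properly embedded arc $\beta$, with ends in $B\setminus\partial S$, that does not cobound a disk in $C$ with a subarc of $B$.

If some $B$ is disconnected, join two of its components.
If $B$ is connected but $\pi_1(B)\to\pi_1(C)$ is not onto, recall that $\pi_1(C)$ is generated by simple loops based in $B$.
Choose one outside the image and move its ends apart.
Otherwise, every $B$ is connected, and every $C$ is either a disk or an annulus having $B$ as a boundary circle.
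Each $C$ then meets $\fr Y$, or it would be a trivial gap of $X$.
By (R2) for $Y$, no interval of $C\cap\partial S$ has both ends on $\fr Y$.
The connected set $\partial C\setminus B$ thus contains exactly one component of $\fr Y$, and $C$ is a rectangle or annulus between this component and $B$.
Sliding across these collars isotopes $X$ to $Y$, contrary to hypothesis.
This proves the claim.

Extend $\beta$ to a curve $\alpha\subset Y$ by joining each end to a marked point through $\Int X$.
(If the second path would hit the first, let it run alongside the first from there on.)
The only crossings of $\alpha$ with $\fr X$ are the ends of $\beta$.
So if $\alpha$ were not taut for $X$, then $\beta$ would be a side of an empty bigon $D$.
The boundary of $D$ lies in $\Int Y$, and $D$ contains no circle of $\fr Y$, so $D\subseteq Y$.
Being empty, $D$ also misses $\Int X$.
Thus $D\subseteq C$, contrary to the choice of $\beta$.
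Hence $\alpha$ is taut.

We have $\chi(N(X\cup\alpha))=\chi(X\cup\beta)=\chi(X)-1$.
Filling leaves this number unchanged unless $N(X\cup\alpha)$ has a gap with $e=1$.
Its gaps are copies of those of $X$, except that the gap $W$ containing $\beta$ is cut along $\beta$.
If $W$ stays connected, the new gap has $e=e(W)+1\le0$.
If $W$ falls into two pieces, a piece with $e=1$ would give a bigon with side $\beta$.
So no gap has $e=1$.
\end{proof}

By Proposition~\ref{dictionary}, it is enough to prove the two theorems for isotopy classes of full regions.
Put $\rho(X)=|M|-\chi(X)$.
Adding the gaps of a full region $X$ can only lower $\chi$, so $\rho(X)\le\rho(S)$.
The full region $N(M)$ lies below all others and has $\rho=0$.

\begin{proof}[Proof of Theorem~\ref{graded}]
Let $X\le Y$ be full regions and put $X_0=X$.
As long as $X_i$ is not isotopic to $Y$, Lemma~\ref{step} gives a curve $\alpha_i$ carried by $Y$ such that $X_{i+1}=X_i+\alpha_i$ has $\rho(X_{i+1})=\rho(X_i)+1$.
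By Lemma~\ref{least}, $X_{i+1}\le Y$.
Since $\rho$ is bounded above, the process stops, giving a chain
\begin{equation}\label{chain}
X=X_0\le X_1\le\cdots\le X_k
\end{equation}
with $X_k$ isotopic to $Y$ and $k=\rho(Y)-\rho(X)$.
Thus $\rho(X)\le\rho(Y)$, with equality only if $X$ and $Y$ are isotopic.
In particular, $\le$ is a partial order.
If $Y$ covers $X$, then \eqref{chain} forces $k=1$, so $\rho$ is the rank function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
Let $\F$ be any family of full regions, and choose a lower bound $L$ for $\F$ of largest rank.
Suppose a curve $\alpha$ is carried by every member of $\F$.
Isotope it to be taut for $L$.
By Lemma~\ref{least}, $L+\alpha$ is also a lower bound, so it is isotopic to $L$.
Hence $L$ carries $\alpha$.

Now let $Y$ be any lower bound for $\F$, and take the chain~\eqref{chain} from $X_0=N(M)$ to $Y$.
Each $\alpha_i$ is carried by $Y$, hence by every member of $\F$, hence by $L$.
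Starting from $X_0\le L$, Lemma~\ref{least} gives $X_i\le L$ for every $i$.
So $Y\le L$, and $L$ is the meet of $\F$.
The join of a family is then the meet of its upper bounds.
\end{proof}

\section{Noncrossing partitions of disks and annuli}\label{ex sec}
In this section, we use the two classical examples to show why tautness and filling are needed.

\subsection{The disk}
Here every block is contractible, so the rank is $|M|$ minus the number of blocks, as in~\cite{Kreweras}.
Let $X=N(M)$ and let $p,q,r$ be distinct marked points.
Augmenting along a taut curve from $p$ to $q$ merges just those two points.
An isotopic curve $\alpha$ that detours through the component of $X$ at $r$ is not taut, and $N(X\cup\alpha)$ merges all three.
So Lemma~\ref{least} fails without tautness.

\subsection{The annulus}
Here every block is contractible or an annulus, so the rank is $|M|$ minus the number of contractible blocks, as in \cite[Theorem~3.15]{annulus}.
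Suppose there is one marked point on each boundary component.
Augmenting $N(M)$ along a taut curve parallel to one boundary component gives a region of rank $1$.
Adjoining a curve parallel to the other creates an annular gap in the middle.
Filling merges the two components without changing $\chi$, and gives $S$, of rank $2$.

\end{document}
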